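\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RV}{\mathcal{V}}
\newcommand{\FP}{\mathrm{FP}}

\title{The Willmore Inequality in Higher Dimensions:\\ Probing Conformal Energies with Hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent Graham and Witten attach a conformally invariant energy to every closed submanifold of $\R^n$ of even dimension $k$. For $k=2$ it is the Willmore energy. We determine what becomes of Willmore's inequality for every even $k\ge4$, in every codimension. The energy is unbounded below on each isotopy class, so the conjecture of Allais and Mezei that the sphere minimizes it fails in all these dimensions. Adding a large multiple of $\int|\Ao|^k$ gives a coercive conformal energy whose only minimizers are round spheres, and no correction is needed when $\int|\Ao|^k$ is small. As an application, we obtain a rigidity theorem for renormalized volume in all even dimensions.
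\end{abstract}

\section{Introduction}
Let $\Sigma^k$ be a closed submanifold of $\R^n$ of even dimension $k=2N$. We regard $\R^n$ as the boundary of the half-space $\Hy^{n+1}=\{(x,y):x>0\}$, with metric $(dx^2+|dy|^2)/x^2$. If $Y^{k+1}$ is minimal and asymptotic to $\Sigma$, then by \cite{GW}
\begin{equation}\label{Expansion}
\int_{Y\cap\{x>\eps\}}dA_Y=a_0\eps^{-k}+a_2\eps^{2-k}+\dots+a_{k-2}\eps^{-2}+\cE\log\frac1\eps+O(1).
\end{equation}
The coefficient $\cE$ depends only on $\Sigma$ and is invariant under M\"obius transformations. We normalize it and define the \textbf{Graham--Witten energy}
\[
E(\Sigma):=\frac{(-1)^N}{c_N}\,\cE,\qquad c_N=4^{-N}\binom{2N}{N}.
\]
A round sphere has energy $|S^k|$, the volume of the unit sphere. For $k=2$ we have $E=\int|H|^2$, where $H$ is the averaged mean curvature vector. Willmore's inequality \cite{Wi} says that $E\ge4\pi$ in this case, with equality only for round spheres.

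This paper answers the following question: in what form does Willmore's inequality hold when $k\ge4$?

\subsection{Motivation}
By the formula of Ryu and Takayanagi \cite{RT}, $E(\Sigma)$ is, up to a constant, the universal part of the entanglement entropy across $\Sigma$ in a holographic conformal field theory. Allais and Mezei \cite{AlMe} conjectured that the sphere minimizes this universal part in all dimensions. For the energy $E$ their conjecture reads as follows.
\begin{conjecture*}[Allais--Mezei]
$E(\Sigma)\ge E(S^k)$ for every closed hypersurface $\Sigma^k\subseteq\R^{k+1}$.
\end{conjecture*}
\noindent The second variation at the sphere is nonnegative \cite{Me,Ta}, which supports the conjecture. Global results have been confined to low dimensions, where explicit formulas are available. For $k=4$ the energy was computed by Graham--Reichert \cite{GR} and Zhang \cite{Zh}, following earlier work of Guven \cite{Gu}, and the conjecture is false.
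\begin{theorem*}[Graham--Reichert \cite{GR}, Martino \cite{Ma}]
$E$ is unbounded below on closed hypersurfaces of $\R^5$, even when their topology is fixed.
\end{theorem*}
\noindent The analogous statement for $k=3$ is in \cite{An}. For $k=4$ one can modify $E$ to get conformal energies which are bounded below \cite{GR,Ma}; see the survey \cite{LMR}. Other higher Willmore energies are constructed in \cite{BGW}, and an analytic theory of immersions with second fundamental form in the critical space $W^{k/2-1,2}$ is developed in \cite{MR}. For $k\ge6$ we are not aware of a result which decides whether $E$ is bounded below. Nor do we know of a conformal energy proved to control this critical norm and to be minimized by round spheres.

The problem is also tied to renormalized volume. Alexakis and Mazzeo \cite{AM} showed that the renormalized area of a minimal surface in $\Hy^3$ is $-\frac12$ times the Willmore energy of its double. It is therefore at most $-2\pi$, with equality only for a hemisphere. Gauss--Bonnet formulas are known in higher dimensions \cite{Ty,CGKTY}, with some rigidity consequences in dimension four \cite{CT}, but their integrands have no evident sign.

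\section{Statement of Results}
From now on $k=2N\ge4$ and $n>k$. Let $A=\Ao+g\otimes H$ be the second fundamental form of $\Sigma$, with $\Ao$ trace-free, and put
\[
\cN(\Sigma):=\sum_{l=0}^{N-1}\int_\Sigma|H|^{k-2-2l}\,|\n^l\Ao|^2 .
\]
Both $\cN$ and $\int|\Ao|^k$ are invariant under dilations, and the second is conformally invariant.

\begin{theorem}\label{WillmoreThm}
There are constants $\delta_0,\mu,c,C>0$, depending only on $k$ and $n$, such that every closed connected immersed $\Sigma^k\subseteq\R^n$ satisfies
\begin{equation}\label{MainIneq}
E(\Sigma)+\mu\int_\Sigma|\Ao|^k\ \ge\ |S^k|+c\left(\cN(\Sigma)+\int_\Sigma|\Ao|^k\right).
\end{equation}
If $\|\Ao\|_{L^k}<\delta_0$, then moreover
\begin{equation}\label{GapIneq}
c\,\cN(\Sigma)\ \le\ E(\Sigma)-|S^k|\ \le\ C\,\cN(\Sigma).
\end{equation}
\end{theorem}
\noindent Thus the conformal energy $E+\mu\int|\Ao|^k$ is at least $|S^k|$, with equality exactly for round spheres. It is also coercive. By lemmas \ref{MorseLemma} and \ref{InterpLemma}, an upper bound for it bounds the Betti numbers of $\Sigma$ and the norms $\|\n^bA\|_{L^{k/(b+1)}}$ for $0\le b\le N-1$. The correction term cannot be omitted in any dimension.

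\begin{theorem}\label{UnboundedThm}
For every even $k\ge4$ and every $n>k$, the energy $E$ takes all real values on each isotopy class of embeddings of a closed connected $k$-manifold in $\R^n$.
\end{theorem}

\begin{remark}
The Allais--Mezei conjecture is therefore false for every even $k\ge4$, and true under a conformally invariant smallness condition. We do not determine the best constant $\mu$. We also prove no analogue of theorem \ref{UnboundedThm} for odd $k$, where the universal term is a renormalized volume and is not local.
\end{remark}

One step of our proof resembles the work of Marx-Kuo \cite{MK} on a different problem, the recovery of an asymptotically hyperbolic metric from renormalized areas (see \cite{BLST,CLLT} for later work on such inverse problems). There, unknown coefficients in an expansion are identified by dilating and evaluating on hemispheres. The round hemisphere sees only a trace. The rest is found by perturbing it with a Jacobi field, which is computed by separation of variables.

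We use the same separation of variables to study the integrand of $E$, which is not known explicitly for general $k$. Dilation invariance reduces its low-order part to finitely many unknown constants. The round hemisphere gives one of them, and the perturbed hemispheres give the others, which turn out to be positive.

Two further ingredients are needed. The first is an estimate showing that the unidentified part of the integrand is harmless. It combines the Morse theory of Chern--Lashof \cite{CL}, used as in Shiohama--Xu \cite{SX}, with interpolation in the manner of Kuwert--Sch\"atzle \cite{KS}. The second is a rotation formula (lemma \ref{RotationLemma}) which converts the renormalized volume of a minimal submanifold into an energy in a higher dimension. It produces counterexamples for all $k$ from a single minimal hypersurface of $\Hy^5$. In the opposite direction, it turns theorem \ref{WillmoreThm} into a statement about the renormalized volume $\RV$.

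\begin{corollary}\label{VolumeCor}
Every regular minimal submanifold $Y^k\subseteq\Hy^n$, in the sense of \S\ref{RVSection}, satisfies
\[
(-1)^{k/2}\,\RV(Y)+\mu\int_Y|A_Y|^k\,dA_Y\ \ge\ \tfrac12|S^k|=(-1)^{k/2}\,\RV(\Hy^k),
\]
with equality if and only if $Y$ is totally geodesic. If $2\int_Y|A_Y|^k\,dA_Y<\delta_0^k$, the same holds without the term containing $\mu$.
\end{corollary}
\noindent This supplies the higher-dimensional rigidity theorem whose absence was noted in \cite{MK}. Finally, the argument applies to any conformally invariant local functional, in the sense of \S\ref{EnergySection}.

\begin{corollary}\label{GeneralCor}
Let $F$ be a conformally invariant local functional. Its second variation at $S^k$ is $\beta$ times that of $E$, for some $\beta\in\R$. If $\beta>0$, theorem \ref{WillmoreThm} holds with $F$ and $F(S^k)$ in place of $E$ and $|S^k|$, and with constants depending on $F$. If $\beta\le0$, the analogue of \eqref{MainIneq} fails for every $\mu$ and every $c>0$.
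\end{corollary}

\section{Background}
\subsection{The Graham--Witten energy}\label{EnergySection}
A \textbf{local functional} is the integral over $\Sigma$ of a fixed linear combination of complete contractions of tensors
\[
\n^{b_1}A\otimes\dots\otimes\n^{b_r}A,\qquad (b_1+1)+\dots+(b_r+1)=k .
\]
Tangent indices are paired with tangent indices, and normal with normal. The condition on the $b_i$ expresses dilation invariance. By the Gauss--Bonnet--Chern theorem and the Gauss equation, the Euler characteristic $\chi$ is a local functional.

A family of immersions $\Phi_t:\Sigma\to\R^n$, $t\ge0$, defines a submanifold $\{(x,\Phi_{x^2}(\cdot))\}$ of $\Hy^{n+1}$. Its Euclidean area form is $\Theta_{x^2}\,dx$, where
\[
\Theta_t=\big(1+4t\,|(\partial_t\Phi_t)^\perp|^2\big)^{1/2}\,dA_{\Phi_t},
\]
and its hyperbolic area form is $x^{-k-1}\Theta_{x^2}\,dx$. We write $[t^j]$ for the $j$th Taylor coefficient at $t=0$.

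\begin{proposition}[\cite{GW,GR}]\label{GWProp}
Write $\Phi_t$ as a graph $w_0+w_1t+\cdots$ over a fixed smooth submanifold. The minimal surface equation modulo $t^N$ determines $w_1,\dots,w_N$ recursively, and $w_j$ is a smooth function of the $2j$-jet of $w_0$. For any such \textbf{formal solution} with $\Phi_0(\Sigma)=\Sigma$, in any parameterization,
\[
\cE=[t^N]\int_\Sigma\Theta_t .
\]
The coefficient $\cE$ in \eqref{Expansion} does not change if, in the cutoff, $x$ is multiplied by a smooth positive function. The energy $E$ is a conformally invariant local functional, given by the same formula for all $n$.
\end{proposition}
\noindent We use the formal solution to define $E$ for all closed immersed $\Sigma$.

\subsection{Renormalized volume}\label{RVSection}
Let $\Hy^n=\{(\rho,y):\rho>0\}$. We call a connected minimal submanifold $Y^k\subseteq\Hy^n$ \textbf{regular} if its closure is a compact smooth immersed submanifold with boundary, meeting $\{\rho=0\}$ transversally along an embedded $\Gamma^{k-1}$. By \cite{GW}, near $\Gamma$ it is a normal graph over $\Gamma\times[0,\rho_0)$ of a function
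\begin{equation}\label{GraphExpansion}
u(s,\rho)=u_2(s)\rho^2+u_4(s)\rho^4+\dots+u_k(s)\rho^k+\rho^{k+1}\tilde u(s,\rho),
\end{equation}
with $\tilde u$ smooth. Its \textbf{renormalized volume} $\RV(Y)$ is the constant term in the expansion of the volume of $Y\cap\{\rho>\eps\}$. In general we write $\FP\int$ for the constant term in the expansion of $\int_\eps$ as $\eps\to0$.

\subsection{Two inequalities}
Let $\Sigma^k\subseteq\R^n$ be closed. For $1\le q<k$ and Lipschitz $\varphi$, the Michael--Simon inequality \cite{MS} gives
\begin{equation}\label{MSIneq}
\|\varphi\|_{kq/(k-q)}\le C(k,q)\big(\|\n\varphi\|_q+\|\,|H|\varphi\|_q\big).
\end{equation}
For a tensor $T$ and exponents with $2/q=1/q_0+1/q_2$, $q\ge2$, Hamilton's inequality \cite[Theorem 12.1]{Ha} gives
\begin{equation}\label{HamIneq}
\|\n T\|_q^2\le(q-2+k)\,\|T\|_{q_0}\|\n^2T\|_{q_2}.
\end{equation}
Its proof is one integration by parts, and applies equally to normal-valued tensors. Neither constant depends on $\Sigma$.

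\section{Preliminaries and Notation}
\subsection{Monomials and remainders}
The Codazzi equation gives $\operatorname{div}\Ao=(k-1)\n H$. Hence every local functional is a linear combination of integrals of \textbf{monomials}, by which we mean complete contractions of
\begin{equation}\label{Monomial}
H^{\otimes a}\otimes\n^{b_1}\Ao\otimes\dots\otimes\n^{b_r}\Ao,\qquad a+r+b_1+\dots+b_r=k .
\end{equation}
We call $r$ the \textbf{degree}. A \textbf{remainder} is a linear combination of integrals of monomials of degree at least $3$. We write $F\equiv G$ if $F-G$ is a remainder.

By the Gauss and Ricci equations, the curvature of $\Sigma$ is that of a space of constant curvature $|H|^2$ plus terms containing $\Ao$, and the normal curvature is quadratic in $\Ao$. Simons' identity then takes the form
\begin{equation}\label{Simons}
\Delta\Ao=k(\n^2H)^\circ+k|H|^2\Ao+(\text{terms with at least two factors }\Ao),
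\end{equation}
where $\circ$ denotes the trace-free part. Let $D^l=\Delta^{l/2}$ for even $l$ and $D^l=\n\Delta^{(l-1)/2}$ for odd $l$. Put
\[
q_l=\int|H|^{k-2-2l}|D^l\Ao|^2,\qquad q_l'=\int|H|^{k-4-2l}|\langle H,D^l\Ao\rangle|^2 ,
\]
for $0\le l\le N-1$ and $0\le l\le N-2$ respectively. Note that $0\le q_l'\le q_l\le C\cN$.

\begin{lemma}\label{NormalFormLemma}
For every local functional $F$ there are constants $\alpha_l,\alpha_l'$ with
\[
F\equiv\tfrac12F(S^k)\,\chi+\sum_l\alpha_lq_l+\sum_l\alpha_l'q_l' .
\]
\end{lemma}
\begin{proof}
The only monomial of degree $0$ is $|H|^k$, and all others vanish on the round sphere. So $F-\frac12F(S^k)\chi$ has no term of degree $0$. A nonzero monomial of degree $1$ has $b_1\ge1$, since $\Ao$ is trace-free. Integrating by parts once puts a derivative on a factor $H$, which raises the degree to $2$.

Consider a monomial of degree $2$ containing $2l$ derivatives. Modulo remainders we may integrate by parts as though $H$ were parallel. We may also commute derivatives, at the cost of monomials of degree $2$ with two fewer derivatives and an extra factor $|H|^2$. By induction on $l$ we can ignore these costs. So we assume that all derivatives fall on the first $\Ao$, in any order we like.

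The normal indices of the two factors $\Ao$ are paired either with each other or each with an $H$. Write $(\cdot,\cdot)$ for this pairing, including the accompanying power of $|H|$. If no derivative index is contracted with an index of the first $\Ao$, the monomial is zero or $(\Delta^l\Ao,\Ao)$. Otherwise it contains $\operatorname{div}\Ao$, so it is zero or a multiple of $(\Delta^{l-1}\n^2H,\Ao)$. By \eqref{Simons} this is again a multiple of $(\Delta^l\Ao,\Ao)$, up to terms already accounted for. Integrating by parts $l$ times gives $\pm q_l$ or $\pm q_l'$.
\end{proof}
\noindent In codimension one $q_l'=q_l$, and we take $\alpha_l'=0$.

\subsection{Rotating a minimal submanifold}
Let $Y^m$ be minimal in a half-space with coordinates $(\rho,y)$, where $m$ is even. For odd $d\ge1$ set $k=m+d-1$ and
\[
\hat Y=\big\{(x,z,y):\ x>0,\ z\in\R^d,\ (\sqrt{x^2+|z|^2},\,y)\in Y\big\},
\]
which has dimension $k+1$. Let $\psi(\rho^2)\,d\rho$ be the push-forward of the Euclidean area measure of $Y$ by $\rho$, so that $\RV(Y)=\FP\int\rho^{-m}\psi(\rho^2)\,d\rho$. If $Y$ is invariant under a group of translations, we measure all areas per unit volume in those directions.

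\begin{lemma}\label{RotationLemma}
$\hat Y$ is minimal. If $\psi$ has compact support and is of class $C^N$ near $0$, then the area forms $\Theta_t$ of $\hat Y$ satisfy
\[
[t^N]\int\Theta_t=(-1)^N\,|S^{d-1}|\binom{d/2-1}{N}\RV(Y).
\]
\end{lemma}
\begin{proof}
Write $(x,z)=\rho\,\omega$, with $\omega$ in the half-sphere $S^d_+$ and $\omega_0=x/\rho$. The hyperbolic metric becomes
\[
\omega_0^{-2}\left(g_{S^d}+\frac{d\rho^2+|dy|^2}{\rho^2}\right).
\]
This is a warped product over $S^d_+$. Now $\hat Y=S^d_+\times Y$ and $Y$ is minimal in the fiber, so $\hat Y$ is minimal. The Euclidean area of $\hat Y$ pushes forward to $\psi(x^2+|z|^2)\,dx\,dz$. Therefore
\[
\int\Theta_t=\int_{\R^d}\psi(t+|z|^2)\,dz=\frac{|S^{d-1}|}{2}\int_0^\infty\sigma^{d/2-1}\psi(\sigma+t)\,d\sigma .
\]
Apply lemma \ref{AbelLemma} with $\gamma=d/2-1$. Since $\gamma-N=-(m+1)/2$, the finite part appearing there is $2\RV(Y)$.
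\end{proof}

\section{Determining the integrand with hemispheres}
We now find the constants in lemma \ref{NormalFormLemma}.

\begin{proposition}\label{StructureProp}
We have $E\equiv\frac12|S^k|\,\chi+\sum_{l=0}^{N-1}\alpha_lq_l$, where
\begin{equation}\label{Coefficients}
\sum_{l=0}^{N-1}\alpha_l\,T^l=\frac{1}{2(k-1)\,(k-1)!}\prod_{i=1}^{N-1}\big(T+2k+i(k-1-i)\big).
\end{equation}
In particular every $\alpha_l$ is positive.
\end{proposition}
\begin{proof}
Let $F$ be any local functional. Let $\Sigma_s$ be a variation of the unit sphere $S^k\subseteq\R^{k+1}\subseteq\R^n$ with initial velocity $f\nu$, where $\nu$ is a parallel unit normal field. Then $\Ao=s(\n^2f)^\circ\nu+O(s^2)$, so all remainders are $O(s^3)$.

If $f$ is a spherical harmonic of degree $j$, with eigenvalue $\lambda=j(j+k-1)$, then Bochner's formula and the linearization of \eqref{Simons} give
\[
\int|(\n^2f)^\circ|^2=\frac{k-1}{k}\lambda(\lambda-k)\int f^2,\qquad -\Delta(\n^2f)^\circ=(\lambda-2k)(\n^2f)^\circ .
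\]
Decompose a general $f$ into spherical harmonics $f_j$. Lemma \ref{NormalFormLemma} then gives
\begin{align}
F(\Sigma_s)&=F(S^k)+s^2\sum_j\sigma_j\int f_j^2+O(s^3),\label{Hessian}\\
\sigma_j&=\frac{k-1}{k}\lambda(\lambda-k)\sum_l\big(\alpha_l+\langle H,\nu\rangle^2\alpha_l'\big)(\lambda-2k)^l .\label{Sigma}
\end{align}

Suppose that $F$ is conformally invariant and $n\ge k+2$. Under stereographic projection $S^k$ becomes a great sphere of $S^n$. So some M\"obius transformation fixes $S^k$ pointwise and takes the radial normal, for which $\langle H,\nu\rangle^2=1$, to a parallel unit normal with $\langle H,\nu\rangle=0$. The two directions must give the same $\sigma_j$ for every $j$. Hence all $\alpha_l'$ vanish.

For $F=E$, the round hemisphere and its perturbations are computed in lemma \ref{JacobiLemma}. It gives $E(S^k)=|S^k|$ and, for $j\ge2$,
\[
\sigma_j=\frac{(j-1)j\cdots(j+k)}{2\,k!}=\frac{\lambda(\lambda-k)}{2\,k!}\prod_{i=1}^{N-1}\big(\lambda+i(k-1-i)\big).
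\]
In the last step we paired the factors $j+i$ and $j+k-1-i$ for $-1\le i\le N-1$. Comparing with \eqref{Sigma} shows that \eqref{Coefficients} holds at $T=\lambda-2k$ for all $j\ge2$, and hence identically.
\end{proof}

\begin{remark}
For $k=4$ this says $E\equiv\frac{4\pi^2}{3}\chi+\frac1{36}\int(|\n\Ao|^2+10|H|^2|\Ao|^2)$, in agreement with the explicit formula of \cite{GR}.
\end{remark}

\section{Proof of theorem \ref{WillmoreThm}}\label{MainProofSection}
In this section $\Sigma$ is closed and connected, and we abbreviate
\[
p=N-1\ge1,\qquad \delta=\|\Ao\|_k,\qquad \Lambda=\|H\|_k,\qquad X=\cN^{1/2}.
\]
Constants do not depend on $\Sigma$. We must show that $E-|S^k|$ is comparable to $X^2$ when $\delta$ is small, and is at least $cX^2-C\delta^k$ in general.

\subsection{Topology and mean curvature}
\begin{lemma}\label{MorseLemma}
We have $|\chi-2|\le C\delta^k$ and $\Lambda\le C(1+\delta)$. The sum of the Betti numbers of $\Sigma$ is at most $2+C\delta^k$.
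\end{lemma}
\begin{proof}
For a unit normal $\nu$, the eigenvalues of $A^\nu=\langle A,\nu\rangle$ lie within $|\Ao|$ of $\langle H,\nu\rangle$. Consequently
\begin{gather}
|\det A^\nu|\le2^k|\Ao|^k\quad\text{if $A^\nu$ is indefinite},\label{Indefinite}\\
|\langle H,\nu\rangle|^k\le2^k\big(|\det A^\nu|+|\Ao|^k\big)\quad\text{always}.\label{Always}
\end{gather}
For almost every $v\in S^{n-1}$, the height function $\langle\cdot,v\rangle$ is Morse on $\Sigma$. Let $\kappa_i(v)$ be its number of critical points of index $i$. By the area formula for the Gauss map, $\int\kappa_i\,dv$ is the integral of $|\det A^\nu|$ over the part of the unit normal bundle where $A^\nu$ has index $i$. So by \eqref{Indefinite}, the function $\kappa=\kappa_1+\dots+\kappa_{k-1}$ has average at most $C\delta^k$.

Since $\Sigma$ is connected, $1\le\kappa_0\le1+\kappa_1$ and $1\le\kappa_k\le1+\kappa_{k-1}$. Thus $|\chi-2|\le2\kappa$ and $\sum_i\kappa_i\le2+2\kappa$. Averaging over $v$ bounds $\chi$ and the Betti numbers. It also shows that $|\det A^\nu|$ has total integral at most $C(1+\delta^k)$. Integrating \eqref{Always} now bounds $\Lambda$.
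\end{proof}

\subsection{Interpolation}
\begin{lemma}\label{InterpLemma}
Let $I_b=\|\n^b\Ao\|_{k/(b+1)}$. Then $I_b\le C\delta^{1-b/p}X^{b/p}$ for $0\le b\le p$.
\end{lemma}
\begin{proof}
Inequality \eqref{HamIneq} gives $I_b^2\le CI_{b-1}I_{b+1}$ for $0<b<p$. Iterating yields $I_b\le CI_0^{1-b/p}I_p^{b/p}$. Here $I_0=\delta$ and $I_p=\|\n^p\Ao\|_2\le X$.
\end{proof}

\begin{lemma}\label{SobolevLemma}
There is $\delta_1\in(0,1]$ such that $\delta\le\delta_1$ implies $\delta\le CX$.
\end{lemma}
\begin{proof}
We may assume $X\le\delta\le1$. Then $\Lambda\le C$ and $I_b\le C\delta$ for all $b\le p$. Let
\[
J(a,b)=\big\|\,|H|^a|\n^b\Ao|\,\big\|_{k/(a+b+1)} .
\]
For $a+b<p$, apply \eqref{MSIneq} to $\varphi=|H|^a|\n^b\Ao|$ with $q=k/(a+b+2)$. Using $|\n H|\le C|\n\Ao|$ and H\"older's inequality,
\[
J(a,b)\le C\big(J(a,b+1)+J(a+1,b)\big)+Ca\,\Lambda^{a-1}I_1I_b .
\]
The last term is absent if $a=0$, and is at most $C\delta^2$ otherwise. We have $J(0,0)=\delta$, and $J(a,b)\le X$ when $a+b=p$. Hence $\delta\le CX+C\delta^2$, which gives the claim for small $\delta$.
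\end{proof}

\begin{lemma}\label{RemainderLemma}
Let $R$ be a remainder.
\begin{enumerate}
\item If $\delta\le\delta_1$, then $|R|\le C\delta X^2$.
\item Given $\eps,\delta_0>0$, there is $C_{\eps,\delta_0}$ such that $|R|\le\eps X^2+C_{\eps,\delta_0}\delta^k$ whenever $\delta\ge\delta_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a monomial \eqref{Monomial} with $r\ge3$. Give $H$ weight $1$ and $\n^b\Ao$ weight $b+1$, so that the total weight is $2N$. If some $b_i$ exceeds $p$, integrate by parts until $b_i=p$. The other factors then have total weight $N$, so none of them carries more than $p$ derivatives. The degree does not decrease in this process. We may therefore assume that all $b_i\le p$.

Put $\theta=(b_1+\dots+b_r)/p$. Since $\sum b_i\le k-3=2p-1$, we have $\theta<2$. By H\"older's inequality and lemma \ref{InterpLemma}, the integral of the monomial is at most
\[
C\Lambda^aI_{b_1}\cdots I_{b_r}\le C\Lambda^a\delta^{r-\theta}X^\theta .
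\]
If $\delta\le\delta_1$, then $\Lambda\le C$ and $\delta^{2-\theta}\le CX^{2-\theta}$, so this is at most $C\delta^{r-2}X^2\le C\delta X^2$.

If $\delta\ge\delta_0$, then $\Lambda\le C_{\delta_0}\delta$. Since $a+r-\theta=k(1-\theta/2)$, the bound becomes $C_{\delta_0}(\delta^k)^{1-\theta/2}(X^2)^{\theta/2}$. Young's inequality completes the proof.
\end{proof}

\subsection{Conclusion}
The quantity $\cN$ is itself a local functional, and it vanishes on $S^k$. By lemma \ref{NormalFormLemma}, $X^2\le C\sum_lq_l+|R'|$ for some remainder $R'$. By proposition \ref{StructureProp},
\[
E-|S^k|=\tfrac12|S^k|(\chi-2)+\sum_l\alpha_lq_l+R,\qquad\alpha_l>0 .
\]
So for some $c_0>0$,
\[
c_0X^2-C\big(|\chi-2|+|R|+|R'|\big)\le E-|S^k|\le C\big(X^2+|\chi-2|+|R|\big).
\]
Choose $\delta_0\le\delta_1$ small. If $\delta<\delta_0$, then $\chi=2$ by lemma \ref{MorseLemma}, because $\chi$ is an integer. Part 1 of lemma \ref{RemainderLemma} absorbs the remainders. This proves \eqref{GapIneq}, and also \eqref{MainIneq} in this case.

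If $\delta\ge\delta_0$, lemma \ref{MorseLemma} and part 2 of lemma \ref{RemainderLemma} give
\[
E-|S^k|\ge\tfrac12c_0X^2-C\delta^k .
\]
Taking $\mu$ larger than this constant $C$ proves \eqref{MainIneq}. \qed

\section{Proof of theorem \ref{UnboundedThm}}
Let $d=k-3$, which is odd. For a closed hypersurface $\Sigma'\subseteq\R^{d+1}$, let $e(\Sigma')$ be the energy of the cylinder $\Sigma'\times\R^3$ per unit volume of $\R^3$. We first find $\Sigma'$ with $e(\Sigma')<0$. We then insert a dilated copy of a long piece of this cylinder into a given submanifold. For $k=4$, the use of long cylinders goes back to \cite{GR,Ma}.

\subsection{A singular cylinder of negative energy}
Let
\[
h(\rho)=\int_\rho^1\frac{\tau^4\,d\tau}{\sqrt{1-\tau^8}},\qquad 0\le\rho\le1 .
\]
The two graphs $y=\pm h(\rho)$ join smoothly at $\rho=1$. The set
\[
Y^4=\{(\rho,y,v):y=\pm h(\rho),\ v\in\R^3\}\subseteq\Hy^5
\]
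is the minimal hypersurface over a slab \cite{RT}. Indeed, $\rho^{-4}h'/\sqrt{1+h'^2}$ is constant, and this is the first integral of the minimal surface equation. Here $\psi(\tau)=2(1-\tau^4)^{-1/2}$ on $[0,1)$, and
\[
\RV(Y)=2\,\FP\int_0^1\frac{\rho^{-4}\,d\rho}{\sqrt{1-\rho^8}}=\frac{\Gamma(-3/8)\,\Gamma(1/2)}{4\,\Gamma(1/8)}<0 .
\]
Rotate $Y$ as in lemma \ref{RotationLemma}. The resulting minimal hypersurface $\hat Y\subseteq\Hy^{k+2}$ has boundary $\Sigma_0'\times\R^3$, where
\[
\Sigma_0'=\{(z,y)\in\R^{d+1}:y=\pm h(|z|)\}.
\]
Since $d/2-1=N-\frac52$, the lemma gives
\begin{equation}\label{NegativeDensity}
e_0:=\frac{(-1)^N}{c_N}[t^N]\int\Theta_t=\frac{|S^{d-1}|}{c_N}\binom{N-5/2}{N}\RV(Y)<0 .
\end{equation}
The binomial coefficient is positive because exactly two factors in its numerator, $-\frac12$ and $-\frac32$, are negative.

\subsection{Smoothing}
The hypersurface $\Sigma_0'$ is smooth except at its two poles $z=0$, where $h(|z|)=h(0)-\frac15|z|^5+\cdots$. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Define a smooth hypersurface $\Sigma_\eps'$ by replacing $h$ with
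\[
h_\eps(\rho)=h(0)+\eta(\rho/\eps)\big(h(\rho)-h(0)\big).
\]
Since $h_\eps$ is nonincreasing, $\Sigma_\eps'$ bounds a star-shaped domain. We claim that $e(\Sigma_\eps')\to e_0$ as $\eps\to0$.

Over $|z|<\frac12$ we parameterize everything by vertical graphs. The recursion in proposition \ref{GWProp} is local, so the formal solution for $\Sigma_\eps'\times\R^3$ agrees with $\hat Y$ to order $t^N$ away from the two caps $|z|\le\eps$. On each cap, $\hat Y$ has $\Theta_t=\frac12\psi(t+|z|^2)\,dz$, which is smooth in $(t,z)$. So the caps contribute $O(\eps^d)$ to $e_0$.

To estimate their contribution to $e(\Sigma_\eps')$, dilate by $\eps^{-1}$ about a pole. The cap becomes the graph of a function $w_0$ which is $O(\eps^4)$ in every $C^j$ norm on $|z|\le2$. The recursion is smooth and vanishes on the flat graph, so $w_1,\dots,w_N$ are also $O(\eps^4)$. The area density is
\[
\big(1+|\n w|^2+4t|\partial_tw|^2\big)^{1/2},
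\]
and its $t^N$ coefficient is $O(\eps^8)$. Undoing the dilation, the caps contribute $O(\eps^{8-k+d})=O(\eps^5)$. This proves the claim.

Fix $\Sigma'=\Sigma_\eps'$ with $e(\Sigma')<0$, and let $K$ be the domain it bounds.

\subsection{Inserting a short copy}
Let $S_L$ be the boundary of $K\times B^3_{L+2}\subseteq\R^{k+1}$, with the corner rounded by a profile independent of $L$. It is isotopic to a round sphere. It consists of $\Sigma'\times B^3_L$ and a region of volume $O(L^2)$, on which $A$ and its derivatives are bounded uniformly in $L$. Hence
\[
E(S_L)=\tfrac{4\pi}{3}\,e(\Sigma')L^3+O(L^2)\longrightarrow-\infty .
\]
The sphere $S_L$ lies in $\{v_1\le L+2\}$, and near the point $(0,(L+2)e_1)$ it converges smoothly to a hyperplane. Join it there to the hyperplane $\{v_1=L+3\}$ by a neck with uniformly bounded geometry. The result $P_L$ differs from a hyperplane by a compactly supported isotopy, and the integrand of $E$ has integral $E(S_L)+O(1)$ over $P_L$.

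Now let $\Sigma^k\subseteq\R^n$ be embedded. After an isotopy, some small ball meets $\Sigma$ in a flat disc. Dilate $P_L$ until its nonflat part and the support of its isotopy fit in this ball, and replace the disc by it. By dilation invariance, the new submanifold has energy $E(\Sigma)+E(S_L)+O(1)$. It is isotopic to $\Sigma$, so $E$ is unbounded below on the isotopy class.

For the opposite direction, replace the flat disc by the graph of $j^{-2}\varphi(y)\cos(jy_1)$, where $\varphi\not\equiv0$ is a fixed cutoff function. As $j\to\infty$, $\int|\Ao|^k$ stays bounded while $\int|\n^{N-1}\Ao|^2\to\infty$. By \eqref{MainIneq}, $E\to+\infty$. Since $E$ is continuous along isotopies, it takes every real value. \qed

\begin{remark}
The spheres $S_L$ have $\int|\Ao|^k=O(L^3)$. So the linear dependence on $\int|\Ao|^k$ in \eqref{MainIneq} cannot be improved.
\end{remark}

\section{Applications}
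\subsection{Renormalized volume}
Let $Y^k\subseteq\Hy^n$ be regular. Its \textbf{double} $DY\subseteq\R^n$ is the union of its closure with its reflection across $\{\rho=0\}$. This is a closed connected immersed submanifold, of class $C^{k,1}$ by \eqref{GraphExpansion}.

We first extend $E$ to $DY$. Choose a smooth reference submanifold, $C^1$-close to $DY$, which equals $\Gamma\times(-\rho_1,\rho_1)$ near $\Gamma$. Write $DY$ as a normal graph $w_0$ over it. By proposition \ref{GWProp}, $[t^N]\Theta_t$ is a smooth function of the $(k+1)$-jet of $w_0$, and we use its integral to define $E(DY)$. Mollifications of $w_0$ converge in $C^k$, and their derivatives of order $k+1$ converge boundedly almost everywhere. So $E$, $\cN$ and $\int|\Ao|^k$ all converge, and theorem \ref{WillmoreThm} holds for $DY$.

The following identity is due to \cite{AM} for $k=2$ and appears in \cite{An} for $k=4$. It is closely related to the $Q$-curvature formula of \cite{CGKTY}.

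\begin{lemma}\label{DoubleLemma}
$E(DY)=2(-1)^N\RV(Y)$.
\end{lemma}
\begin{proof}
Rotate $Y$ with $d=1$. The minimal submanifold $\hat Y\subseteq\Hy^{n+1}$ has boundary $DY$. Away from $\Gamma$ it is smooth in $t=x^2$, so there it is the formal solution. Near $\Gamma$ it is the graph of $w=u(s,\sqrt{t+z^2})$.

By \eqref{GraphExpansion}, the derivatives $\partial_t^i\partial_z^a\partial_s^bw$ with $2i+a\le k+1$ are bounded, and so is $t\,\partial_t^{N+1}w$. Hence $\partial_t^N\Theta_t$ is bounded. By dominated convergence, $[t^N]\int\Theta_t=(-1)^Nc_NE(DY)$.

Equation \eqref{GraphExpansion} also shows that, near $\rho=0$, $\psi(\rho^2)$ is an even polynomial plus $\rho^{k+1}$ times a smooth function. So $\psi$ is $C^N$ near $0$. Since $|S^0|=2$ and $\binom{-1/2}{N}=(-1)^Nc_N$, lemma \ref{RotationLemma} gives $[t^N]\int\Theta_t=2c_N\RV(Y)$.
\end{proof}

\begin{proof}[Proof of corollary \ref{VolumeCor}]
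The form $|\Ao|^k\,dA$ is conformally invariant and $Y$ is minimal, so
\[
\int_{DY}|\Ao|^k=2\int_Y|A_Y|^k\,dA_Y .
\]
Both inequalities now follow from theorem \ref{WillmoreThm} and lemma \ref{DoubleLemma}. Equality forces $\cN(DY)=0$. Then $\Ao=0$ by lemma \ref{SobolevLemma} in the second case, and by \eqref{MainIneq} in the first, so $Y$ is totally geodesic. Conversely, the double of a totally geodesic $Y$ is a round sphere.
\end{proof}

\subsection{Other conformal energies}
\begin{proof}[Proof of corollary \ref{GeneralCor}]
We use the spectrum generating argument of \cite{BOO}. Let $\zeta$ be a linear function restricted to $S^k$. The conformal field $\n\zeta$ extends to a M\"obius field of $\R^n$, which acts on radial velocities by $Uf=\langle\n\zeta,\n f\rangle+\zeta f$, up to sign. If $f$ is a spherical harmonic of degree $j$, write $\zeta f=f_++f_-$ with $f_\pm$ of degree $j\pm1$. Expanding $\Delta(\zeta f)$ gives
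\[
Uf=(1-j)f_++(j+k)f_- .
\]
The quadratic form in \eqref{Hessian} is invariant, so $U$ is skew with respect to it. Pairing harmonics of degrees $j$ and $j+1$, we obtain
\[
(j-1)\,\sigma_{j+1}=(j+k+1)\,\sigma_j .
\]
Also $\sigma_0=\sigma_1=0$ by \eqref{Sigma}. So the $\sigma_j$ of $F$ are $\beta$ times those of $E$ for some $\beta$. As in the proof of proposition \ref{StructureProp}, it follows that
\[
F\equiv\tfrac12F(S^k)\chi+\beta\sum_l\alpha_lq_l ,
\]
with $\alpha_l$ given by \eqref{Coefficients}. If $\beta>0$, section \ref{MainProofSection} applies without change.

If $\beta\le0$, perturb the sphere by a harmonic of degree $2$. Then $F-F(S^k)+\mu\int|\Ao|^k\le O(s^3)$, while $\cN$ is of exact order $s^2$.
\end{proof}

\section{Appendix}
\subsection{Jacobi fields on the hemisphere}
The separation of variables below is that of \cite{MK}, carried out for all spherical harmonics. The resulting eigenvalues agree with the second variation formulas of \cite{Me,Ta}.

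\begin{lemma}\label{JacobiLemma}
Let $f$ be a spherical harmonic of degree $j\ge2$ on $S^k$, and let $\Sigma_s=\{e^{sf(\theta)}\theta:\theta\in S^k\}$. Then
\[
E(\Sigma_s)=|S^k|+s^2\,\frac{(j-1)j\cdots(j+k)}{2\,k!}\int f^2+O(s^3).
\]
\end{lemma}
\begin{proof}
Write points of $\Hy^{k+2}$ as $e^u(\xi,\sqrt{1-\xi^2}\,\theta)$, with $0<\xi\le1$. The metric is $\xi^{-2}(du^2+g_{S^{k+1}})$. The graph of a function $u$ over the hemisphere therefore has area form
\[
\xi^{-k-1}(1-\xi^2)^{\frac{k-1}2}\sqrt{1+|\n u|^2}\;d\xi\,d\theta .
\]
By proposition \ref{GWProp} we may use $\xi$ in the cutoff. So $\cE$ is the coefficient of $\xi^{-1}$ in the integral of this form over $\theta$. For $u=0$ the coefficient is $(-1)^Nc_N|S^k|$, which gives $E(S^k)=|S^k|$.

To the order that matters, the formal solution is $u=sf(\theta)B(\xi)+O(s^2)$. Here $B$ is even, $B(0)=1$, and $B$ solves the Jacobi equation
\[
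\mathcal LB:=(1-\xi^2)B''-\frac{k+1}{\xi}B'-\frac{\lambda}{1-\xi^2}B=O(\xi^k).
\]
The $s^2$ term of the area form, integrated over $\theta$, is $\frac12\int f^2$ times
\[
\Big(\xi^{-k-1}(1-\xi^2)^{\frac{k+1}2}BB'\Big)'-\xi^{-k-1}(1-\xi^2)^{\frac{k-1}2}B\,\mathcal LB .
\]
The derivative of a Laurent series has no $\xi^{-1}$ term. It remains to find the $\xi^k$ coefficient of $\mathcal LB$.

Put $t=\xi^2$ and $B=(1-t)^{j/2}G(t)$. Then
\[
\mathcal LB=4(1-t)^{j/2}\Big[t(1-t)G''-\big(N+(j+\tfrac12)t\big)G'-\tfrac{j(j-1)}4G\Big].
\]
If $G=\sum G_it^i$, the $t^i$ coefficient of the bracket is
\[
(i+1)(i-N)G_{i+1}-\big(i+\tfrac j2\big)\big(i+\tfrac{j-1}2\big)G_i .
\]
This vanishes for $i<N$ exactly when
\[
G_i=\frac{(\frac j2)_i(\frac{j-1}2)_i}{i!\,(-N)_i}\qquad(0\le i\le N),
\]
where $(\cdot)_i$ is the rising factorial. At $i=N$ the first term drops out. Using $(\frac j2)_{N+1}(\frac{j-1}2)_{N+1}=4^{-N-1}(j-1)_{k+2}$, we get
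\[
\mathcal LB=-\frac{(-1)^N(j-1)_{k+2}}{4^N(N!)^2}\,\xi^k+O(\xi^{k+2}).
\]
Since $c_N=k!/(4^N(N!)^2)$, the lemma follows.
\end{proof}

\subsection{A finite part computation}
\begin{lemma}\label{AbelLemma}
Let $\gamma\in\{-\frac12,\frac12,\frac32,\dots\}$. Let $\psi(\tau)\,d\tau$ be a compactly supported measure on $[0,\infty)$ whose density is $C^N$ near $0$. Then
\[
[t^N]\int_0^\infty\sigma^\gamma\psi(\sigma+t)\,d\sigma=(-1)^N\binom\gamma N\,\FP\int_0^\infty\tau^{\gamma-N}\psi(\tau)\,d\tau .
\]
\end{lemma}
\begin{proof}
By a partition of unity it suffices to treat two cases. If $\psi$ vanishes near $0$, substitute $\tau=\sigma+t$ and expand $(\tau-t)^\gamma$ in powers of $t$.

If $\psi$ is $C^N$ everywhere, the left side is $\frac1{N!}\int_0^\infty\tau^\gamma\psi^{(N)}\,d\tau$. Integrate by parts $N$ times on $[\eps,\infty)$. By Taylor's theorem, the boundary terms are sums of half-integer powers of $\eps$, up to $O(\eps^{\gamma+1})$. They do not affect the constant term, and the remaining integral is the right side.
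\end{proof}

\end{document}
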